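\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dom}{\backslash}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}

\title{Units of Burnside rings beyond $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

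\begin{document}
\maketitle

\noindent{\footnotesize\textbf{Abstract:} A theorem of Bouc gives the rank, and a basis, of the unit group $B^\times(P)$ of the Burnside ring of a $p$-group $P$. We extend the rank formula to every finite group $G$, as an alternating sum over chains of subgroups whose terms are read from the characters of $2$-groups. The terms involve ranks of matrices over $\F_2$, which we evaluate combinatorially when certain coprime actions in $G$ are abelian. When $G/O_2(G)$ has abelian Sylow $2$-subgroups, we obtain an explicit basis of $B^\times(G)$. This covers all supersolvable groups and all groups with nilpotent derived subgroup.}

\section{Introduction}

Let $G$ be a finite group and $B(G)$ its Burnside ring. The unit group $B^\times(G)$ is an elementary abelian $2$-group, and one would like to know its rank and a basis. Matsuda \cite{matsuda} settled the case of abelian groups. Yoshida \cite{yoshida} characterized units by their marks, decomposed $B^\times(G)$ along the $2$-perfect subgroups of $G$, and treated groups with abelian Sylow $2$-subgroups. For a $2$-group $P$, generators were found by Tornehave \cite{tornehave} and Yal\c cin \cite{yalcin}. Bouc \cite{units} then gave a basis, indexed by the set $\Omega(P)$ of simple $\Q P$-modules of trivial, order $2$ or dihedral type.

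More recently, Barsotti \cite{barsotti} found a basis when $G$ has a normal subgroup of odd index which contains an abelian subgroup of index at most $2$. Barsotti and Carman \cite{barsotticarman} determined the units of the Burnside ring of a fusion system on an abelian $2$-group; see also \cite{zhouliu}. For arbitrary $G$ there is an algorithm of Boltje and Pfeiffer \cite{boltjepfeiffer}, and there are descriptions by linear equations of $B^\times(G)$ \cite{presentation} and of a natural subgroup of it \cite{wakatake}. The introduction of \cite{presentation} records that no general formula for the rank was known.

The first result of this paper (Theorem~\ref{general}) is such a formula. For every finite group $G$,
\[
\dim_{\F_2}B^\times(G)=\sum_{\sigma}(-1)^n\big(o(\sigma)-\rk M_\sigma\big).
\]
Here $\sigma=(H_0<\dots<H_n)$ runs through the conjugacy classes of chains of subgroups with $O^2(H_0)=O^2(H_n)$. The integer $o(\sigma)$ is the number of orbits of $N_G(\sigma)$ on $\Omega(H_0/O^2(H_0))$, and $M_\sigma$ is a matrix of multiplicities in induced representations of $2$-groups, reduced modulo $2$. If every subgroup $H$ of $G$ acts on the abelianization of $O^2(H)$ through an abelian group, the matrices can be eliminated, and each term is a number of orbits (Theorem~\ref{count}).

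The second result (Theorem~\ref{basis}) is an explicit basis of $B^\times(G)$ whenever $G/O_2(G)$ has abelian Sylow $2$-subgroups. There is no condition on $O_2(G)$, and $G$ need not be solvable. This class contains the groups treated by Matsuda, Yoshida, Bouc and Barsotti mentioned above. It also contains all groups with nilpotent derived subgroup, hence all supersolvable and all metabelian groups.

We do not obtain a formula free of matrix ranks for all finite groups. Proposition~\ref{codes} shows what such a formula would have to account for: already for groups with a normal $2$-complement, the binary code defined by an arbitrary arrangement of planes in $\F_2^n$ occurs as a direct summand of $B^\times(G)$.

Section~2 recalls how to view units as functions on subgroups. Section~3 restates Bouc's theorem in terms of characters, and studies restriction to normal subgroups with cyclic quotient. Section~4 gives Yoshida's decomposition in the explicit form that we need. The general formula is proved in Section~5, its combinatorial version in Section~6, and the basis theorem in Section~7. Section~8 contains examples, and the result on codes.

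\section{Units as functions on subgroups}

\begin{notation}
All groups are finite. We write $X^g=g^{-1}Xg$ and ${}^gX=gXg^{-1}$, and $[X\dom G/K]$ is a set of double coset representatives. The largest normal $2$-subgroup of $H$ is $O_2(H)$. The smallest normal subgroup of $H$ whose quotient is a $2$-group is $O^2(H)$, and $\overline H=H/O^2(H)$. The group $H$ is \emph{$2$-perfect} if $O^2(H)=H$.
\end{notation}

A unit $a$ of $B(G)$ is determined by its marks $|a^X|=(-1)^{f(X)}$, for $X\leq G$. We identify $a$ with the function $f$. Thus $B^\times(G)$ is an $\F_2$-vector space of conjugation invariant functions from the subgroups of $G$ to $\F_2$, written additively.

We use the biset functor structure of $B^\times$ from \cite{units}. Restriction is restriction of functions, and conjugation is given by $({}^gf)(X)=f(X^g)$. The deflation of $f$ to $G/N$ is $X/N\mapsto f(X)$. Tensor induction from $K\leq G$ is given by
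\begin{equation}\label{ten}
(\Ten_K^Gf)(X)=\sum_{g\in[X\dom G/K]}f(X^g\cap K).
\end{equation}
These operations satisfy the Mackey formula.

\begin{theorem}[{Yoshida \cite[Proposition 6.5]{yoshida}}]\label{criterion}
A conjugation invariant function $f$ from the subgroups of $G$ to $\F_2$ is a unit if and only if, for each $K\leq G$, the map $\psi_K:xK\mapsto f(K\langle x\rangle)-f(K)$ is a homomorphism from $N_G(K)/K$ to $\F_2$.
\end{theorem}

\begin{lemma}\label{local}
A conjugation invariant function $f$ is a unit if and only if the following two conditions hold.
\begin{enumerate}
\item If $K$ is normal of odd prime index in $H\leq G$, then $f(K)=f(H)$.
\item For each $H\leq G$, the function $X/O^2(H)\mapsto f(X)$ on the subgroups of $\overline H$ lies in $B^\times(\overline H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A unit satisfies 1 by Theorem~\ref{criterion}, and 2 by restriction and deflation. For the converse we use Brauer's theorem as in \cite{presentation}. Fix $K\leq G$. By 1, the value of $\psi_K$ at an element equals its value at the $2$-part of that element. If $H/K$ is a $2$-subgroup of $N_G(K)/K$, then $O^2(H)\leq K$, so $\psi_K$ is a homomorphism on $H/K$ by 2 and Theorem~\ref{criterion}. Hence $\psi_K$ is a homomorphism on each nilpotent subgroup of $N_G(K)/K$. By Brauer's characterization of characters, $(-1)^{\psi_K}$ is a generalized character. It has norm $1$ and takes the value $1$ at the identity, so it is a linear character.
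\end{proof}

\begin{lemma}\label{tau}
Let $P$ be a Sylow $2$-subgroup of a group $W$, and let $Q$ be a $2$-subgroup of $W$. For $f\in B^\times(Q)$ and $X\leq Q$, set
\[
(\tau f)(X)=\sum_{g\in[X\dom W/P]}f(X\cap{}^gP).
\]
If $f\neq0$, then $\tau f\neq0$.
\end{lemma}

\begin{proof}
Choose $X$ minimal with $f(X)\neq0$. Then $(\tau f)(X)$ is the number of fixed points of $X$ on $W/P$, modulo $2$. This number is odd.
\end{proof}

\section{The case of $2$-groups}

In this section $P$ is a $2$-group. We identify a rational representation with its character when convenient, and use ordinary Clifford theory as in \cite[Chapters 6 and 11]{isaacs}.

\begin{notation}
Let $\Omega(P)$ be the set of isomorphism classes of simple $\Q P$-modules whose endomorphism algebra is a totally real field. By Roquette's theorem (see \cite[Chapter 9]{book}), these are the simple modules whose type is trivial, cyclic of order $2$, or dihedral. Equivalently, $\omega\in\Omega(P)$ is the sum of the distinct Galois conjugates of an irreducible character $\chi_\omega$ with Frobenius--Schur indicator $+1$.

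For a real representation $Y$ of $P$, let $u_Y$ be the function $X\mapsto\dim Y^X\bmod 2$. Set $u_\omega=u_Y$, where $Y$ affords $\chi_\omega$. This does not depend on the choice of $\chi_\omega$.
\end{notation}

\begin{theorem}[Bouc \cite{units}]\label{bouc}
The functions $u_\omega$, for $\omega\in\Omega(P)$, form a basis of $B^\times(P)$.
\end{theorem}

\begin{remark}
The basis in \cite{units} is obtained by inflation and tensor induction from a unit $\upsilon$ of each genetic section which is trivial, of order $2$, or dihedral. The marks of $\upsilon$ show that it is $u_\omega$ for the faithful simple module $\omega$ of the section. By \eqref{ten}, we have $\Ten u_Y=u_{\Ind Y}$. Inflation and induction from a genetic section preserve the endomorphism algebra of its faithful simple module. So the two bases coincide; see also \cite[Section 6]{barker}.
\end{remark}

\begin{lemma}\label{matrix}
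Let $Q\leq P$. For $\omega\in\Omega(P)$ and $\eta\in\Omega(Q)$, let $m(\omega,\eta)$ be the multiplicity of $\omega$ in $\Ind_Q^P\eta$. Then
\[
\Res_Q^Pu_\omega=\sum_{\eta\in\Omega(Q)}m(\omega,\eta)\,u_\eta.
\]
Moreover $\Ten_Q^Pu_\eta$ is a sum of units $u_\omega$ with $m(\omega,\eta)\neq0$.
\end{lemma}

\begin{proof}
If $Y$ is a real representation of a $2$-group, with character $\xi$, then
\[
u_Y=\sum_\omega\langle\xi,\omega\rangle\,u_\omega.
\]
It suffices to check this for $Y$ irreducible. If $Y$ is absolutely irreducible, it is the definition of $u_\omega$. Otherwise $Y$ has an invariant complex structure and no constituent of $\xi$ has indicator $+1$, so both sides vanish.

Now apply this formula to $\Res_Q^P\chi_\omega$, noting that $\langle\Res_Q^P\chi_\omega,\eta\rangle=m(\omega,\eta)$, and to $\Ind_Q^P\chi_\eta$.
\end{proof}

\begin{lemma}\label{two}
Let $K$ be a normal subgroup of $P$ with $P/K$ cyclic, and let $\eta\in\Omega(K)$. Then $m(\omega,\eta)\neq0$ for at most two elements $\omega$ of $\Omega(P)$.
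\end{lemma}

\begin{proof}
Let $\theta=\chi_\eta$, and let $I$ be its inertia group in $P$. If $m(\omega,\eta)\neq0$, some irreducible constituent $\chi$ of $\omega$ lies over $\theta$. Write $\chi=\Ind_I^P\psi$, where $\psi\in\Irr(I)$ lies over $\theta$. Both $\chi$ and $\theta$ are real valued, so the uniqueness of $\psi$ shows that $\psi$ is real valued.

Since $I/K$ is cyclic, the irreducible characters of $I$ over $\theta$ are extensions of $\theta$, and $\Irr(I/K)$ permutes them regularly by multiplication. If $\psi$ and $\lambda\psi$ are both real valued, then $\lambda^2=1$. There are at most two such $\lambda$ in the cyclic group $\Irr(I/K)$. Hence there are at most two possibilities for $\psi$, and so for $\omega$.
\end{proof}

\section{Reduction to $2$-groups}

\begin{notation}\label{U}
For a group $H$, let $V(H)$ be the abelianization of $O^2(H)$. It has odd order, and the $2$-group $\overline H$ acts on it. Set
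\[
U(H)=\{u\in B^\times(\overline H)\mid u(X)=0\text{ whenever }C_{V(H)}(X)\neq1\}.
\]
Let $M(H)$ be the matrix over $\F_2$ with entries $m(\omega,\eta)$, whose columns are indexed by $\omega\in\Omega(\overline H)$, and whose rows are indexed by the pairs $(Q,\eta)$, where $Q$ is the stabilizer in $\overline H$ of a non-trivial element of $V(H)$ and $\eta\in\Omega(Q)$.
\end{notation}

A unit lies in $U(H)$ exactly when its restrictions to all these stabilizers vanish. So by Theorem~\ref{bouc} and Lemma~\ref{matrix}, the space $U(H)$ is the kernel of $M(H)$, in the basis $(u_\omega)$.

The odd part of the abelianization of $H$ is $V(H)/[V(H),H]$, which is isomorphic to $C_{V(H)}(H)$ by coprime action. Therefore
\begin{equation}\label{odd}
H\text{ has a normal subgroup of odd prime index}\iff C_{V(H)}(H)\neq1.
\end{equation}

\begin{notation}\label{UJ}
Let $J$ be a $2$-perfect subgroup of $G$. Put $W=N_G(J)/J$ and $V=J/[J,J]$. The $2$-subgroups of $W$ are the groups $Q=H/J$ with $O^2(H)=J$. For such a $Q$, write $U_J(Q)=U(H)$. Let $U_J$ be the space of $W$-invariant functions on the $2$-subgroups of $W$ whose restriction to each $Q$ lies in $U_J(Q)$.

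For $u\in U_J(Q)$, let $t(u)$ be the restriction of $\Ten_Q^Wu$ to the $2$-subgroups of $W$. Define a function $u^\sharp$ on the subgroups of $H$ by
\[
u^\sharp(X)=\begin{cases}u(X/J)&\text{if }J\leq X,\\0&\text{otherwise.}\end{cases}
\]
\end{notation}

The subgroups of $W$ with a non-trivial fixed point on $V$ form a set which is closed under conjugation and under taking subgroups. By \eqref{ten}, the spaces $U_J(Q)$ are therefore preserved by restriction, conjugation and tensor induction, and $t(u)\in U_J$.

\begin{lemma}\label{lift}
With this notation, $u^\sharp\in B^\times(H)$. The unit $\widetilde u=\Ten_H^Gu^\sharp$ vanishes at $X\leq G$ unless $O^2(X)$ contains a conjugate of $J$. If $O^2(X)=J$, then $\widetilde u(X)=t(u)(X/J)$.
\end{lemma}

\begin{proof}
We check the conditions of Lemma~\ref{local}. Let $K$ be normal of odd prime index in $X\leq H$. If $J\not\leq X$, then $u^\sharp(K)=u^\sharp(X)=0$. If $J\leq X$, then $u^\sharp(X)=0$ by \eqref{odd}. Also $J\not\leq K$, since $X/J$ is a $2$-group, so $u^\sharp(K)=0$. This is Condition~1. For a subgroup $X$ of $H$, the function in Condition~2 is a restriction of $u$ if $J\leq X$, and is zero otherwise.

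In the sum \eqref{ten} for $\widetilde u(X)$, the term of $g$ vanishes unless $J\leq X^g$. As $J$ is $2$-perfect, this means $J\leq O^2(X)^g$. When $O^2(X)=J$, it means $g\in N_G(J)$, and the remaining terms add up to $(\Ten_Q^Wu)(X/J)$.
\end{proof}

The decomposition below is essentially Yoshida's \cite{yoshida}. We prove it because we need the second assertion.

\begin{theorem}\label{decomposition}
Let $J$ run through representatives of the conjugacy classes of $2$-perfect subgroups of $G$. Then $B^\times(G)\cong\bigoplus_JU_J$.

Suppose that for each $J$ we are given elements $u_{J,i}\in U_J(Q_{J,i})$ such that the $t(u_{J,i})$ form a basis of $U_J$. Then the units $\widetilde{u_{J,i}}$ form a basis of $B^\times(G)$.
\end{theorem}

\begin{proof}
List the representatives as $J_1,\dots,J_r$, by non-decreasing order. Let $F_k$ be the space of units which vanish at every $X$ such that $O^2(X)$ is conjugate to some $J_l$ with $l<k$. Thus $F_1=B^\times(G)$ and $F_{r+1}=0$. Fix $k$, and put $J=J_k$.

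For $f\in F_k$, consider the function $X/J\mapsto f(X)$ on the $2$-subgroups of $W$. It is $W$-invariant, and it restricts to a unit on each $2$-subgroup. If $C_V(X/J)\neq1$, then $X$ has a normal subgroup $K$ of odd prime index by \eqref{odd}. We have $O^2(K)<J$, so $f(X)=f(K)=0$. We have thus defined a linear map $F_k\to U_J$, with kernel $F_{k+1}$.

By Lemma~\ref{lift}, each $\widetilde u$ with $u\in U_J(Q)$ lies in $F_k$, and its image is $t(u)$. Let $P$ be a Sylow $2$-subgroup of $W$. For $z\in U_J$, invariance under $W$ shows that $t(z|_P)$ restricts to $\tau(z|_P)$ on $P$. By Lemma~\ref{tau}, the endomorphism $z\mapsto t(z|_P)$ of $U_J$ is injective, hence bijective. So $F_k/F_{k+1}\cong U_J$, and both assertions follow.
\end{proof}

\section{The rank for an arbitrary finite group}

Keep Notation~\ref{UJ}. Let $C^n$ be the space of maps $c$ which assign an element $c(\sigma)\in U_J(Q_0)$ to each chain $\sigma=(Q_0<\dots<Q_n)$ of $2$-subgroups of $W$, in such a way that
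\begin{equation}\label{equivariant}
c(\sigma^g)(X^g)=c(\sigma)(X)\qquad(g\in W,\ X\leq Q_0).
\end{equation}
The trivial subgroup is allowed in $\sigma$. If $\sigma_i$ denotes $\sigma$ with $Q_i$ removed, then $(\partial c)(\sigma)(X)=\sum_ic(\sigma_i)(X)$ makes $C^*$ a cochain complex.

The next proposition is an instance of the acyclicity of Mackey functors of Jackowski and McClure \cite{jm}, combined with Grodal's computation of higher limits by subgroup complexes \cite{grodal}. Here is a direct proof.

\begin{proposition}\label{acyclic}
We have $H^0(C^*)\cong U_J$, and $H^n(C^*)=0$ for $n>0$.
\end{proposition}

\begin{proof}
A $0$-cocycle is a $W$-invariant family of elements of the $U_J(Q)$ which is compatible with restriction. This is the same as an element of $U_J$.

Fix a Sylow $2$-subgroup $P$ of $W$. Define a complex $D^*$ in the same way as $C^*$, using the same chains, but with $d(\sigma)\in U_J(Q_0\cap P)$, and with \eqref{equivariant} required only for $g\in P$ and $X\leq Q_0\cap P$. Restriction gives a chain map $r:C^*\to D^*$. In the other direction, set
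\[
(sd)(\sigma)(X)=\sum_{g\in[X\dom W/P]}d(\sigma^g)(X^g\cap P)\qquad(X\leq Q_0).
\]
This does not depend on the representatives, because $X$ normalizes each $Q_i$ and $d$ is $P$-equivariant. It satisfies \eqref{equivariant}. By \eqref{ten},
\[
(sd)(\sigma)=\sum_{h\in[Q_0\dom W/P]}\Ten_{Q_0\cap{}^hP}^{Q_0}\,{}^h\big(d(\sigma^h)\big),
\]
which lies in $U_J(Q_0)$. The first formula shows that $s$ commutes with $\partial$, and that $(src)(\sigma)=\tau(c(\sigma))$. By Lemma~\ref{tau}, the map $sr$ is an automorphism of $C^*$. So it suffices to prove that $H^n(D^*)=0$ for $n>0$.

Let $D_k^*$ be the subcomplex of those $d$ which vanish on all chains with $|Q_0\cap P|>k$. For $Y\leq P$, let $A_Y$ be the poset of $2$-subgroups of $W$ containing $Y$, and let $B_Y=\{Q\in A_Y\mid Q\cap P\neq Y\}$. The chains of $A_Y$ not contained in $B_Y$ are those with $Q_0\cap P=Y$. Hence $D_k^*/D_{k-1}^*$ is the direct sum, over the conjugacy classes of subgroups $Y$ of order $k$ in $P$, of the complexes
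\begin{equation}\label{piece}
\Hom_{\F_2N_P(Y)}\big(C_*(A_Y,B_Y),\,U_J(Y)\big),
\end{equation}
where $C_*(A_Y,B_Y)$ is the relative simplicial chain complex over $\F_2$.

If $Y=P$, then \eqref{piece} is concentrated in degree $0$. Suppose $Y<P$. The poset $A_Y$ has the least element $Y$. For $Q\in B_Y$, we have
\[
Q\ \geq\ N_{Q\cap P}(Y)\ \leq\ N_P(Y),
\]
and the last two groups lie in $B_Y$, since normalizers grow in $2$-groups. All the maps involved are order preserving and $N_P(Y)$-equivariant. Comparable equivariant poset maps are equivariantly chain homotopic (see \cite{tw}). So the augmented chain complexes of $A_Y$ and $B_Y$ are contractible as complexes of $\F_2N_P(Y)$-modules. The inclusion of the second in the first is split in each degree, so its cokernel $C_*(A_Y,B_Y)$ is contractible too. Thus \eqref{piece} is acyclic, which completes the proof.
\end{proof}

\begin{notation}
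Let $\Sigma(G)$ be a set of representatives of the conjugacy classes of chains $\sigma=(H_0<\dots<H_n)$ of subgroups of $G$ with $n\geq0$ and $O^2(H_0)=O^2(H_n)$. Put $|\sigma|=n$ and $N_G(\sigma)=\bigcap_iN_G(H_i)$.

Let $o(\sigma)$ be the number of orbits of $N_G(\sigma)$ on $\Omega(\overline{H_0})$. Let $M_\sigma$ be the matrix with one column for each orbit, equal to the sum of the corresponding columns of $M(H_0)$.
\end{notation}

\begin{theorem}\label{general}
For every finite group $G$,
\[
\dim_{\F_2}B^\times(G)=\sum_{\sigma\in\Sigma(G)}(-1)^{|\sigma|}\dim_{\F_2}U(H_0)^{N_G(\sigma)}
=\sum_{\sigma\in\Sigma(G)}(-1)^{|\sigma|}\big(o(\sigma)-\rk M_\sigma\big).
\]
\end{theorem}

\begin{proof}
The space $C^n$ attached to $J$ is the direct sum of the spaces $U(H_0)^{N_G(\sigma)}$, for $\sigma\in\Sigma(G)$ with $|\sigma|=n$ and $O^2(H_0)$ conjugate to $J$. Take Euler characteristics in Proposition~\ref{acyclic}, and sum over $J$ using Theorem~\ref{decomposition}. This gives the first equality.

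The group $N_G(\sigma)$ permutes the basis $(u_\omega)$ of $B^\times(\overline{H_0})$. So $U(H_0)^{N_G(\sigma)}$ consists of the vectors in the kernel of $M(H_0)$ which are constant on orbits. This space is isomorphic to the kernel of $M_\sigma$.
\end{proof}

\begin{remark}
The summand for $J=1$ is the unit group of the Burnside ring of the $2$-fusion system of $G$. Here $V=1$, so there are no matrices, and the rank of that group is $\sum(-1)^{|\sigma|}o(\sigma)$, summed over the classes of chains of $2$-subgroups. The case of an abelian Sylow $2$-subgroup is in \cite{barsotticarman}.
\end{remark}

\section{Abelian actions}

\begin{definition}\label{admissible}
A group $H$ is \emph{of abelian type} if $\overline H$ acts on $V(H)$ through an abelian group. In this case, let $\K(H)$ be the set of centralizers in $\overline H$ of the minimal non-trivial $\overline H$-invariant subgroups of $V(H)$. For $K\in\K(H)$ and $\eta\in\Omega(K)$, put
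\[
E(K,\eta)=\{\omega\in\Omega(\overline H)\mid m(\omega,\eta)\text{ is odd}\}.
\]
Consider the smallest equivalence relation on $\Omega(\overline H)$ for which each $E(K,\eta)$ lies in one class. A class is \emph{admissible} if it contains no set $E(K,\eta)$ of cardinality $1$. Let $\A(H)$ be the set of admissible classes, and for $C\in\A(H)$ put $u_C=\sum_{\omega\in C}u_\omega$.
\end{definition}

For instance, if $V(H)=1$, the admissible classes are all the singletons of $\Omega(\overline H)$.

\begin{proposition}\label{classes}
If $H$ is of abelian type, the units $u_C$, for $C\in\A(H)$, form a basis of $U(H)$.
\end{proposition}

\begin{proof}
Let $X\leq\overline H$. Since the action is abelian, $C_{V(H)}(X)$ is $\overline H$-invariant. So it is non-trivial if and only if $X$ is contained in some $K\in\K(H)$. Thus $U(H)$ is the intersection of the kernels of the restrictions to these groups $K$. By Lemma~\ref{matrix}, the unit $\sum c_\omega u_\omega$ lies in $U(H)$ if and only if
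\[
\sum_{\omega\in E(K,\eta)}c_\omega=0\qquad\text{for all }K\in\K(H)\text{ and }\eta\in\Omega(K).
\]
Each $K$ is normal in $\overline H$. The quotient $\overline H/K$ is abelian and acts faithfully and irreducibly on an elementary abelian group, so it is cyclic. By Lemma~\ref{two}, each equation has at most two terms. The equations therefore say that $c$ is constant on each class, and zero on the classes which are not admissible.
\end{proof}

\begin{theorem}\label{count}
If every subgroup of $G$ is of abelian type, then
\[
\dim_{\F_2}B^\times(G)=\sum_{\sigma\in\Sigma(G)}(-1)^{|\sigma|}\,\big|\A(H_0)/N_G(\sigma)\big|.
\]
\end{theorem}

\begin{proof}
The group $N_G(\sigma)$ permutes the basis of $U(H_0)$ given by Proposition~\ref{classes}. Now apply Theorem~\ref{general}.
\end{proof}

\begin{remark}
The hypothesis does not restrict the fusion of $2$-subgroups. It holds when the Sylow subgroups of $G$ for odd primes are cyclic, since each $V(H)$ is then cyclic. It holds for all the groups $PSL_2(q)$, by Dickson's list of subgroups. It also holds for the groups of the next section.
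\end{remark}

\section{An explicit basis}

Throughout this section, $G/O_2(G)$ has abelian Sylow $2$-subgroups. Equivalently, the derived subgroup of a Sylow $2$-subgroup of $G$ lies in $O_2(G)$. This is the case if $G$ has a normal subgroup of odd index with nilpotent derived subgroup, so it holds for supersolvable groups and for the groups of \cite{barsotti}.

Keep Notation~\ref{UJ}, and let $R$ be the image of $N_{O_2(G)}(J)$ in $W$. Then $R$ is a normal $2$-subgroup of $W$, and $W/R$ has abelian Sylow $2$-subgroups. Moreover $R$ centralizes $V$, because $[N_{O_2(G)}(J),J]$ is a $2$-subgroup of $J$, while $V$ has odd order. It follows that every subgroup $H$ with $O^2(H)=J$ is of abelian type.

\begin{notation}\label{S}
Let $S$ be a simple $\Q R$-module, of any type. Let $W_S$ be the stabilizer of its isomorphism class in $W$. Choose a Sylow $2$-subgroup $P_S=T_S/J$ of $W_S$, and put $N_S=N_{W_S}(P_S)$.

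Let $Q$ be a $2$-group with $R\leq Q\leq W_S$. The restriction to $R$ of a simple $\Q Q$-module either is a multiple of $S$, or does not contain $S$. In the first case the module \emph{lies over $S$}. Let $\pi_S$ be the projection of $B^\times(Q)$ which fixes $u_\omega$ if $\omega$ lies over $S$, and kills it otherwise.

Let $\A_S$ be the set of classes in $\A(T_S)$ whose members lie over $S$, and let $U_S$ be the span of the $u_C$, for $C\in\A_S$.
\end{notation}

By Lemma~\ref{matrix}, the maps $\pi_S$ commute with restriction. Each $K\in\K(T_S)$ contains $R$, so the members of a set $E(K,\eta)$ have a common constituent on $R$. Hence a class lies over $S$ as soon as one of its members does. By Proposition~\ref{classes}, it follows that $\pi_S\big(U_J(P_S)\big)=U_S$. The group $N_S$ permutes $\A_S$.

\begin{lemma}\label{fusion}
Let $u\in U_S$ be fixed by $N_S$. If $g\in W_S$, and $X$ and $X^g$ are subgroups of $P_S$, then $u(X^g)=u(X)$.
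\end{lemma}

\begin{proof}
Write $P=P_S$ and $Q=XR$, and let $D/R$ be the centralizer of $Q/R$ in $W_S/R$. The groups $P/R$ and ${}^gP/R$ are abelian and contain $Q/R$. So $P$ and ${}^gP$ are Sylow subgroups of $D$. Hence $g=dn$, with $d\in D$ and $n\in N_S$, and $u(X^g)=u(X^d)$. It remains to show that $D$ fixes $\Res_Q^Pu$.

The group $D$ is generated by $P$ and by elements of odd order, and $P$ fixes $\Res_Q^Pu$. Let $x\in D$ have odd order. We use twice the following fact: a permutation of odd order which commutes with a transitive abelian $2$-group of permutations is trivial. Indeed, such a group is its own centralizer in the symmetric group.

First, $x$ permutes the irreducible complex constituents of $S$. It commutes with the Galois group of a $2$-power cyclotomic field, which permutes them transitively. So $x$ fixes each such constituent $\theta$.

Next, $x$ permutes the irreducible characters of $Q$ lying over $\theta$. Since $Q/R$ is abelian, the group $\Irr(Q/R)$ permutes them transitively by multiplication. This action commutes with $x$, because $x$ centralizes $Q/R$. So $x$ fixes all these characters.

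Thus $x$ fixes every $\omega\in\Omega(Q)$ lying over $S$, and hence it fixes $\Res_Q^Pu$.
\end{proof}

\begin{theorem}\label{basis}
Let $G$ be a finite group such that $G/O_2(G)$ has abelian Sylow $2$-subgroups. Consider the triples $(J,S,C)$, where
\begin{enumerate}
\item $J$ is a $2$-perfect subgroup of $G$, up to conjugation;
\item $S$ is a simple $\Q R$-module, up to conjugation by $W=N_G(J)/J$;
\item $C\in\A_S$, up to conjugation by $N_S$.
\end{enumerate}
Then the units $\Ten_{T_S}^G\,u_C^\sharp$ form a basis of $B^\times(G)$. In particular
\[
\dim_{\F_2}B^\times(G)=\sum_J\sum_S|\A_S/N_S|.
\]
\end{theorem}

\begin{proof}
Fix $J$, and let $L=\bigoplus_SU_S^{N_S}$, where $S$ runs through the chosen representatives. We have the map $t:L\to U_J$, and the map
\[
\rho:U_J\to L,\qquad\rho(z)=\big(\pi_S(z|_{P_S})\big)_S.
\]

We first show that $\rho$ is injective. Let $0\neq z\in U_J$, and let $Q$ be a Sylow $2$-subgroup of $W$. Write $z|_Q=\sum c_\omega u_\omega$, and choose $\omega$ with $c_\omega\neq0$. Let $S$ be a simple constituent of $\Res_R^Q\omega$. After conjugating $Q$ and $\omega$, we may assume that $S$ is one of the representatives, and that $Q_S=Q\cap W_S$ is contained in $P_S$.

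By Clifford's theorem, the $S$-isotypic component $\eta$ of $\omega$ is a simple $\Q Q_S$-module, and $\Ind_{Q_S}^Q\eta\cong\omega$. Moreover $\End(\omega)\cong\Hom_{Q_S}(\eta,\omega)=\End(\eta)$, so $\eta\in\Omega(Q_S)$. By Lemma~\ref{matrix}, the coefficient of $u_\eta$ in $z|_{Q_S}$ is $c_\omega$. So $\pi_S(z|_{P_S})$ has non-zero restriction to $Q_S$, and $\rho(z)\neq0$.

We next show that $\rho t$ is injective. Let $u\in U_S^{N_S}$, and let $S'$ be a representative. By the Mackey formula,
\[
t(u)|_{P_{S'}}=\sum_{g\in[P_{S'}\dom W/P_S]}\Ten_{P_{S'}\cap{}^gP_S}^{P_{S'}}\Res^{{}^gP_S}_{P_{S'}\cap{}^gP_S}{}^gu.
\]
All the intersections contain $R$. By Lemma~\ref{matrix}, the term of $g$ is a sum of units $u_\omega$ such that $\Res_R\omega$ contains ${}^gS$. So $\pi_{S'}$ fixes this term if ${}^gS\cong S'$, and kills it otherwise. Hence the $S'$-component of $\rho t(u)$ is zero for $S'\neq S$. Its $S$-component takes at $X\leq P_S$ the value
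\[
\sum_{g\in[X\dom W_S/P_S]}u(X^g\cap P_S)=\sum_{g\in[X\dom W_S/P_S]}u(X\cap{}^gP_S),
\]
where the equality is Lemma~\ref{fusion}. By Lemma~\ref{tau} for the group $W_S$, this component is non-zero if $u\neq0$.

So $\rho t$ is an automorphism of $L$. As $\rho$ is injective, both $\rho$ and $t$ are isomorphisms.

The space $U_S^{N_S}$ has a basis consisting of the sums of the $u_C$ over the $N_S$-orbits on $\A_S$. These orbits have odd cardinality, because $P_S$ acts trivially. The map $t$ is constant on each orbit, so it sends the orbit sum of $u_C$ to $t(u_C)$. Hence the $t(u_C)$ form a basis of $U_J$, and Theorem~\ref{decomposition} finishes the proof.
\end{proof}

When $G$ is a $2$-group, we have $J=1$ and $R=G$, and Theorem~\ref{basis} reduces to Theorem~\ref{bouc}. For supersolvable groups, the modules $S$ can be left out.

\begin{corollary}\label{supersolvable}
Let $G$ be supersolvable. Let $J$ run through representatives of the conjugacy classes of subgroups of odd order, and let $T_J/J$ be a Sylow $2$-subgroup of $N_G(J)/J$. Then the units $\Ten_{T_J}^Gu_C^\sharp$, for $C\in\A(T_J)$, form a basis of $B^\times(G)$. In particular its rank is $\sum_J|\A(T_J)|$.
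\end{corollary}

\begin{proof}
Every section of $G$ has a normal $2$-complement. So the $2$-perfect subgroups are those of odd order, and subgroups of $P=T_J/J$ which are conjugate in $W$ are conjugate in $P$. Hence restriction is an isomorphism $U_J\to U_J(P)$. By the proof of Theorem~\ref{decomposition}, the map $t:U_J(P)\to U_J$ is then bijective. Apply that theorem to the basis of Proposition~\ref{classes}.
\end{proof}

\begin{remark}
Theorem~\ref{basis} applies to every solvable group $G$ satisfying the hypothesis of Theorem~\ref{count}. Indeed, let $P$ be a Sylow $2$-subgroup of such a group, and let $A/B$ be a chief factor of odd order. Then $A/B$ is a quotient of $V(O^2(A)P)$, so $[P,P]$ centralizes it. The intersection of the centralizers of these chief factors is $p$-nilpotent for every odd prime $p$, so it has a normal Sylow $2$-subgroup. Therefore $[P,P]\leq O_2(G)$.
\end{remark}

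\section{Examples and non-abelian actions}

\begin{example}
Let $G=C_3\rtimes D_{16}$, where the kernel $K$ of the action has index $2$ in $D_{16}$. The set $\Omega(D_{16})$ consists of four linear characters and two other modules. So $J=1$ contributes $6$ to the rank in Corollary~\ref{supersolvable}.

For $J=C_3$, the linear characters form two admissible classes. If $K\cong C_8$, the two other modules lie in no set $E(K,\eta)$, so they give two more admissible classes, and the rank is $10$. If $K\cong D_8$, each of them forms a set $E(K,\eta)$ by itself, and the rank is $8$.
\end{example}

\begin{example}
Let $G=S_4$. For $J=1$, the group $R$ is the normal Klein four group. There are two classes of modules $S$, and each contributes $2$. The subgroups $J=C_3$ and $J=A_4$ contribute $1$ each, so the rank is $6$.

Let $G$ be Janko's first sporadic group, whose Sylow $2$-subgroups are abelian. The subgroups $J=1$, $C_3$, $C_5$ contribute $2$ each. The subgroups $C_7$, $C_{11}$, $C_{15}$, $C_{19}$, $PSL_2(11)$ and $G$ contribute $1$ each. The two classes of subgroups $A_5$ contribute $2$ and $1$, and the other $2$-perfect subgroups contribute nothing. So the rank is $15$. Both values agree with the machine computations in \cite{boltjepfeiffer}.
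\end{example}

Proposition~\ref{classes} gives a basis of $U(H)$ whose members have disjoint supports in $\Omega(\overline H)$. For non-abelian actions, much more general subspaces occur.

\begin{proposition}\label{codes}
Let $A$ be an elementary abelian $2$-group, and let $X_1,\dots,X_r$ be subgroups of $A$ of order $4$. There is a group $H$ with an abelian normal $2$-complement, and an embedding $A\subseteq\Omega(\overline H)$, with the following property. The space $U(H)$, which is isomorphic to a direct summand of $B^\times(H)$, is the direct sum of a subspace supported outside $A$ and of the subspace
\[
U'=\Big\{\sum_{a\in A}c_au_a\ \Big|\ \sum_{x\in X_i}c_{ax}=0\text{ for all }a\in A\text{ and all }i\Big\}.
\]
\end{proposition}

\begin{proof}
Let $E=\Hom(A,\{\pm1\})$, and identify $A$ with $\Irr(E)$. For each $i$, choose a surjection $p_i:E\to Q_8/Z(Q_8)$ whose kernel is the annihilator of $X_i$. Put
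\[
P=\{(e,q_1,\dots,q_r)\in E\times Q_8^{\,r}\mid p_i(e)=q_iZ(Q_8)\text{ for all }i\}.
\]
Inflation from $E$ embeds $A$ in $\Omega(P)$. Let $K_i$ be the kernel of the projection of $P$ onto the $i$th copy of $Q_8$, so that $X_i$ is the group of linear characters of $P/K_i$.

Let $P$ act on the $i$th factor of $V=(\F_3^2)^r$ through $P/K_i\cong Q_8\leq SL_2(3)$, and put $H=V\rtimes P$. Then $O^2(H)=V$, and $U(H)$ is the summand $U_V$ in Theorem~\ref{decomposition}. Since $Q_8$ acts freely on the non-zero vectors of $\F_3^2$, the space $U(H)$ is the intersection of the kernels of the restrictions to the $K_i$.

Consider the equation attached to $K_i$ and $\eta\in\Omega(K_i)$ by Lemma~\ref{matrix}. If it involves some $a\in A$, then $\eta$ is the restriction of $a$. In this case $\Ind_{K_i}^P\eta\cong a\otimes\Q[P/K_i]$ is the sum of the four characters in $aX_i$ and of a simple module of quaternion type. So the equation is $\sum_{x\in X_i}c_{ax}=0$. The other equations involve no element of $A$. The result follows.
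\end{proof}

\begin{remark}
For $r=1$ and $A=X_1$, we get $H=\F_3^2\rtimes Q_8$, and $U(H)$ is the code of words of even weight in $\F_2^4$. It has no basis with disjoint supports, so the hypothesis of Proposition~\ref{classes} cannot be dropped.

In general, $\dim U'$ is the dimension of the quotient of $\F_2A$ by the ideal generated by the elements $\sum_{x\in X_i}x$. Suppose for example that $A$ has for basis the vertices of a graph, and that the $X_i$ are generated by the two ends of each edge. With $y_v=1+v$, this quotient is the algebra on commuting generators $y_v$ with relations $y_v^2=0$, and $y_vy_w=0$ for each edge $vw$. So $\dim U'$ is the number of independent sets of the graph. We know of no closed expression for $\dim U'$ for an arbitrary family $(X_i)$, and this is why matrix ranks remain in Theorem~\ref{general}.
\end{remark}

\end{document}
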